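\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\slz}{\mathrm{SL}(2,\Z)}
\newcommand{\glplus}{\mathrm{GL}^+(2,\R)}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Isoperiodic foliation of the meromorphic strata of genus one}
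\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the isoperiodic foliation of an arbitrary stratum of meromorphic differentials of genus one with at least two zeros. Unless a character vanishes on two simple closed curves that are independent in the homology of the closed torus, we prove that it is realized by exactly one leaf in each connected component of the homologically marked isoresidual locus. Nothing is assumed on the orders of the singularities or on the residues. When the residues vanish, only the trivial character is excluded. In that case we count the leaves in all strata with one pole, and we show that every one-dimensional leaf is a punctured Loch Ness monster. This extends results of Faraco, Tahar and Zhang on the stratum $\Omega\mathcal M_1(1,1,-2)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

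\section{Introduction}

\subsection{Overview}
Let $\overline S$ be an oriented torus and let $S\subset\overline S$ be the complement of $n\ge1$ labeled points. Set $H=\mathrm H_1(S,\Z)$ and let $A\subset H$ be generated by the loops around the punctures, so that $H/A=\mathrm H_1(\overline S,\Z)$. Fix a signature
\[
\mu=(a_1,\dots,a_k,-b_1,\dots,-b_n),\qquad a_i,b_j\ge1,\qquad \sum a_i=\sum b_j .
\]
Let $\mathcal H_1(\mu)$ be the stratum of meromorphic differentials $(X,\omega)$ of this type, with labeled zeros and poles.

A \emph{marking} of $(X,\omega)$ is an isomorphism from $H$ to the homology of $X$ minus the poles that respects the intersection form and the loops around the poles. Marked differentials form a complex manifold $\cS(\mu)$. The group of changes of marking is
\[
G=D\rtimes\slz,\qquad D=\Hom(H/A,A).
\]
Absolute and relative periods are local coordinates on $\cS(\mu)$, so the period map $\Per\colon\cS(\mu)\to\Hom(H,\C)$ is a submersion. The connected components of the fiber $F_\rho=\Per^{-1}(\rho)$ are the \emph{isoperiodic leaves} of the character $\rho$. They have dimension $k-1$.

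\smallskip

\textit{Convention:} We always assume $k\ge2$, since otherwise the leaves are points. Ignoring the factor $2\pi i$, we call $\lambda=\rho|_A$ the \emph{residues} of $\rho$. The locus of marked differentials with residues $\lambda$ is denoted by $\cS_\lambda(\mu)$.

\subsection{Connectedness of the fibers}
Faraco, Tahar and Zhang proved that, for $\mu=(1,1,-2)$, each non-trivial character has exactly one leaf \cite[Theorem 1.1]{FTZ}. This cannot hold for all signatures, because $\cS_\lambda(\mu)$ may be disconnected. Our main result says that there is no other obstruction, outside an explicit set of characters.

\begin{defn}
A character is \emph{exceptional} if it vanishes on two simple closed curves of $S$ whose classes in $\mathrm H_1(\overline S,\Z)$ are linearly independent.
\end{defn}

\noindent The periods of an exceptional character are rational combinations of its residues. For given residues there are thus only countably many exceptional characters. If the residues vanish, the only one is $\rho=0$.

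\begin{thm}\label{thm:main}
Let $\mu$ be any signature of genus one with at least two zeros, and let $\rho$ be a non-exceptional character with residues $\lambda$. Then every connected component of $\cS_\lambda(\mu)$ contains exactly one leaf of $\rho$.
\end{thm}

\begin{rmk}\label{rmk:sharp}
Both existence and uniqueness can fail for exceptional characters. For $\mu=(1,1,-1,-1)$, a character with $\rho(H)=\rho(A)$ is not realized, since it would give a map of degree one from a torus to the sphere. For $\mu=(2,2,-4)$, the trivial character is realized by $d\wp'$ on the hexagonal torus. Its leaves are $\C^*$-orbits, so changing the marking produces infinitely many of them, whereas $\cS(\mu)$ has four components by \S\ref{ssec:count}. We do not classify the leaves of exceptional characters.
\end{rmk}

\noindent With one pole the answer is completely explicit. As in \cite{FTZ}, let $\mathfrak L(\rho,\mu)$ be the image of $F_\rho$ in the stratum with no marking and no labels.

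\begin{cor}\label{cor:count}
Let $\mu=(a_1,\dots,a_k,-b)$, let $d=\gcd(a_1,\dots,a_k)$, and let $\rho\neq0$. Then $\mathfrak L(\rho,\mu)$ consists of $d^2$ leaves if $\rho$ is injective, and of $\sum_{j=1}^d\gcd(j,d)$ leaves otherwise. In particular, it is a single leaf if and only if $d=1$.
\end{cor}

\subsection{Topology of the leaves}
The Loch Ness monster is the orientable surface with infinite genus and one end. It appears in \cite[Theorem 1.3]{FTZ} as the completion of the leaves of $\mathcal H_1(1,1,-2)$. The same surface appears for all residueless differentials of genus one with two zeros.

\begin{thm}\label{thm:lochness}
Assume $k=2$, and let $\rho\ne0$ be a character with zero residues. Then every leaf of $\rho$ in $\mathcal H_1(\mu)$ is the complement of a closed discrete set in a Riemann surface homeomorphic to the Loch Ness monster.
\end{thm}

\noindent We fill in the punctures instead of taking the metric completion because, in general, some punctures lie at infinite distance. This happens where the leaf approaches, up to scale, an exact differential such as the one in Remark~\ref{rmk:sharp}.

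\subsection{Discussion on related works}
For holomorphic forms, connectedness of isoperiodic fibers is due to Calsamiglia, Deroin and Francaviglia \cite{CDF}; see \cite{Win} for leaf closures in non-principal strata. Forms with simple poles and unconstrained zeros are treated, in every genus, in \cite{CD,ACD}. These results overlap with Theorem~\ref{thm:main} when all zeros and poles are simple, and they cover some exceptional characters. Forms with real periods and one pole are studied in \cite{KLS,Nen}. The realization of characters in strata and in their components is settled in \cite{CFG,CF}. The components of the unmarked residueless strata are classified in \cite{Lee,LT}.

Several of our tools come from earlier work. Strips are used as coordinates in \cite{Bo,HKK}. Vertically generic residues and polyhedra of strip widths appear, in genus zero, in \cite{CMST}. Our comparison of real and negative leaves generalizes the contraction argument of \cite[\S7]{FTZ}. The foliation of the de Rham bundle used in \S\ref{sec:residueless} is closely related to the modular foliations of \cite{Mov}. A reordering of commuting generators similar to that of \S\ref{ssec:rankone} occurs in \cite{Win}.

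\subsection{Organization of the paper}
In \S\ref{sec:vertical} we introduce earthquakes, which change imaginary parts of periods, and we cover $\cS_\lambda(\mu)$ by charts taken from residueless strata. In \S\ref{sec:slit} we show that earthquakes induce bijections between sets of leaves. In \S\ref{sec:conformal} we prove that the complex structure varies along residueless leaves. Theorem~\ref{thm:main} is proved in \S\ref{sec:residueless} for zero residues and in \S\ref{sec:residues} in general. Corollary~\ref{cor:count} and Theorem~\ref{thm:lochness} are proved in \S\ref{sec:topology}.

\section{Geometry of the vertical foliation}\label{sec:vertical}

\subsection{Strips and earthquakes}
Let $x=(X,\omega)\in\cS(\mu)$. The vertical foliation decomposes $X$ into finitely many half-planes, strips, cylinders and minimal components; see \cite{Str,Ta}. The trajectories of a strip join two poles, possibly equal. Cylinders and minimal components are bounded by vertical saddle connections. A minimal component has genus one, and it contains a closed curve whose period has non-zero real part.

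Let $N(x)$ be the union of the zeros, the vertical saddle connections, the cylinders and the minimal components. Let $C(x)\subset H$ be generated by the closed curves in $N(x)$. Choose one trajectory in each strip and call it the \emph{axis} of the strip.

The punctured surface retracts onto the union of $N(x)$ and of one saddle connection across each strip. Hence $C(x)$ is the group of classes that have zero intersection number with every axis. Since the axes survive small perturbations,
\begin{equation}\label{eq:semi}
C(y)\subset C(x)\qquad\text{for all $y$ close to $x$.}
\end{equation}

An \emph{earthquake} of $x$ is a surface obtained by cutting along the axes and regluing with vertical shifts. It has the same vertical measured foliation and the same set $N(x)$. A shift by $t$ adds to the periods $it$ times the intersection form of the axis. We can therefore add $i\beta$ to the character, for any real character $\beta$ vanishing on $C(x)$. The shifts that do this form an affine space, so the resulting earthquakes all lie in one leaf.

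\begin{lem}\label{lem:path}
Let $K\subset H$ be a subgroup. Let $x_s$ be a path with $C(x_s)\subset K$, and let $\beta_s$ be a path of real characters vanishing on $K$. Then there is a continuous path of earthquakes $y_s$ of $x_s$ with $\Per(y_s)=\Per(x_s)+i\beta_s$. Its endpoints can be chosen freely among such earthquakes.
\end{lem}

\begin{proof}
The axes of a given surface persist in a neighborhood of it, and the span of their intersection forms contains all the $\beta_s$. This gives continuous local choices. Shifts along vertical trajectories commute, so these choices can be averaged with a partition of unity.
\end{proof}

\subsection{Planar surfaces}
Following \cite{CMST}, we say that $\lambda$ is \emph{vertically generic} if the sum of the residues over a set of poles vanishes whenever its real part does. This holds if $\lambda$ is real, and it can always be achieved by a rotation. We assume it for the rest of this section. A separating simple closed curve with purely imaginary period then has period zero.

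\begin{defn}
A surface $x\in\cS_\lambda(\mu)$ is \emph{planar} if $C(x)\subset A$. The set of planar surfaces in a subset $Y$ is denoted by $Y^\circ$.
\end{defn}

\noindent Planarity is an open condition by \eqref{eq:semi}. A vertical cylinder is non-separating, because its core has non-zero period. So if $x$ is planar, then $N(x)$ is a graph and $C(x)\subset\ker\lambda$. If $x$ is not planar, it contains either a minimal component or a non-separating simple closed curve made of vertical saddle connections.

Surfaces without vertical saddle connections are planar, and they are dense in $\cS_\lambda(\mu)$. Indeed, the only saddle connections whose periods are fixed by $\lambda$ are closed and separating, and these are never vertical.

Let $V=\Hom(H/A,\C)$ be the space of residueless characters and let $V_\R\subset V$ be the real ones. We call $\sigma\in V$ \emph{injective} if it is injective on $H/A$. Its volume is $\vol(\sigma)=\im\big(\overline{\sigma(\alpha)}\sigma(\beta)\big)$, where $\alpha,\beta$ is a positive basis. Let $V_+$ and $V_-$ be the sets where the volume is positive and negative. In a residueless surface, the boundary components of a minimal component are vertical and have period zero, so its area equals the volume by Stokes' theorem. Therefore
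\begin{equation}\label{eq:negative}
F_\sigma^\circ=F_\sigma\qquad\text{if $\sigma\in V$, $\vol(\sigma)\le0$ and $\re\sigma$ is injective.}
\end{equation}

\subsection{Residueless charts}
A pole of order $b\ge2$ is surrounded by $2(b-1)$ half-planes of the vertical decomposition, alternately right and left. A \emph{framing} of a residueless surface is the choice of a right half-plane at each pole. Framed marked surfaces form a finite cover $\cR(\mu)$ of $\cS_0(\mu)$. The group $G$ and the universal cover of $\glplus$ act on it.

\begin{lem}\label{lem:chart}
For every $x\in\cS_\lambda(\mu)$ there are a signature $\mu'$ with the same zeros as $\mu$, a component $Y'$ of $\cR(\mu')$, an open set $\Omega\subset Y'$, and a local homeomorphism $\delta\colon\Omega\to\cS_\lambda(\mu)$ whose image contains $x$, with the following properties.
\begin{enumerate}
\item The set $\Omega$ is invariant under multiplication by $t\in(0,1]$, and under the earthquakes and changes of marking that stay in $Y'$. Multiplication by a small $t>0$ brings any compact subset of $Y'$ into $\Omega$.
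\item The map $\delta$ identifies $N(x')$ with $N(\delta(x'))$ and sends earthquakes to earthquakes.
\item There is a character $\rho_\delta$ such that $\Per(\delta(x'))=\rho_\delta+\Per(x')$ for all $x'\in\Omega$. It vanishes on $C(\delta(x'))$, and it is real if $\lambda$ is real.
\item If a change of marking $g'$ preserves $Y'$, then $\delta\circ g'=g\circ\delta$ for some $g\in G$ with the same image in $\slz$.
\end{enumerate}
\end{lem}

\noindent We call $\delta$ a \emph{chart} and $\rho_\delta$ its \emph{center}.

\begin{proof}
Consider the graph whose vertices are the poles and whose edges are the strips of $x$, oriented upwards. The widths of the strips form a positive flow on it, with divergence prescribed by $\re\lambda$. Subtracting multiples of cycles, we obtain a non-negative flow $(y_e)$ with the same divergence whose support $\mathcal F$ is a forest. Isolated poles count as trees of $\mathcal F$.

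The sum of the residues over a tree has zero real part, so it vanishes. For $e\in\mathcal F$, let $\lambda_e$ be the period of a loop that surrounds one of the two subtrees separated by $e$ and crosses $e$ from left to right. Then $\re\lambda_e=y_e>0$.

Cut $x$ along the axes of $\mathcal F$ and glue a half-plane to each side of each cut. Since $\mathcal F$ is a forest, the new surface has genus one. It has the same zeros, and one residueless pole for each tree. Give it a framing, and a marking that agrees with that of $x$ on the closed torus. Let $Y'$ be its component.

Each $e\in\mathcal F$ gives rise to a right half-plane $P_e^+$ and a left half-plane $P_e^-$ at the same pole. The framing singles out corresponding half-planes on every $x'\in Y'$. In terms of a primitive $f$ near that pole, they are $\{\re f>p_e^+\}$ and $\{\re f<p_e^-\}$. Set
\[
\Omega=\{\,x'\in Y'\mid p_e^+-p_e^-<y_e\ \text{ for all } e\in\mathcal F\,\}.
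\]
The functions $p_e^+-p_e^-$ are upper semicontinuous, homogeneous of degree one, and depend only on the framed vertical measured foliation. This gives (1).

For $x'\in\Omega$ choose $c$ with $p_e^+<c<p_e^-+y_e$. Remove $\{\re f>c\}$ from $P_e^+$ and $\{\re f<c-y_e\}$ from $P_e^-$, and glue the two boundary lines by $f\mapsto f-\lambda_e$. Doing so for every $e$ defines $\delta(x')$, independently of the choices of $c$. This recovers $x$ from the surface constructed above. Near the poles the gluing does not depend on $x'$, so $\delta(x')$ has signature $\mu$ and residues $\lambda$.

The homology of $x'$ embeds in that of $\delta(x')$, and generates it together with $A$. A marking of $x'$ therefore induces one of $\delta(x')$. Let $\rho_\delta$ be equal to $\lambda$ on $A$ and to zero on the homology of $x'$. We have only replaced pairs of half-planes by strips, so (2)--(4) follow. In period coordinates $\delta$ is a translation.
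\end{proof}

\section{Slit tori}\label{sec:slit}

\noindent Earthquakes cannot change the periods of a minimal component. In this section we show that a path in a leaf can go around the surfaces that have one.

\subsection{Generic paths}\label{ssec:generic}
Two zeros are \emph{aligned} if some path between them has purely imaginary period. In the local coordinates of a leaf, this happens on countably many real hyperplanes. A piecewise linear path in a leaf is \emph{generic} if it is transverse to these hyperplanes and never has two aligned pairs at the same time. Two surfaces of a leaf without aligned zeros can always be joined by a generic path.

Assume that $\lambda$ is vertically generic, and that $x\in\cS_\lambda(\mu)$ has a minimal component and at most one aligned pair. The minimal component has genus one, so all cycles of vertical saddle connections are separating and have period zero. Hence no vertical saddle connection is closed. They all join the aligned pair, and they have the same holonomy $w_0$. It follows that the minimal component is a flat torus slit along a vertical segment, and that its complement is a disk $\Delta$ containing all the poles. We call such a surface a \emph{slit torus}.

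\begin{prop}\label{prop:slit}
Let $x\in F_\rho$ be a slit torus. The surfaces of $F_\rho$ close to $x$ whose slit is not vertical are planar, and they all lie in one component of $F_\rho^\circ$. The same holds in $\cR(\mu)$.
\end{prop}

\subsection{Proof in the residueless case}
We work in $\cR(\mu)$. Let $\sigma\in V_+$, and let $w$ be a point of the universal cover of $\C^*$ such that a segment of holonomy $w$ embeds in the flat torus $T_\sigma$ with periods $\sigma$. Slit $T_\sigma$ along this segment and glue in the disk $(w/w_0)\Delta$. This gives a connected family of framed surfaces $x(\sigma,w)$ containing $x$. It satisfies
\begin{equation}\label{eq:rot}
e^{it}x(\sigma,w)=x(e^{it}\sigma,e^{it}w).
\end{equation}
Note that $\sigma$ varies in $V_+$ itself, and not in its universal cover, because the framings lie in the disk.

Suppose that $w$ is not vertical. The differential has a single-valued primitive on the disk, which maps both sides of the slit onto one non-vertical segment. So \emph{a vertical trajectory that enters the disk never leaves it}. Put $\xi=\re\sigma$. There are two cases.

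\smallskip

\textit{Case 1: $\xi$ is injective.} Every vertical trajectory of $T_\sigma$ meets the slit, so there is no minimal component. No non-separating curve has a purely imaginary period. Hence $x(\sigma,w)$ is planar. The argument is unchanged if the disk is slightly deformed, and this proves the first assertion of the proposition.

\smallskip

\textit{Case 2: $\xi$ has image $\varepsilon\Z$ with $\varepsilon>0$.} The primitive takes distinct values at the zeros, since $x$ has only one aligned pair. So for generic $w$ no zeros are aligned. Take such a $w$ with $|\re w|>2\varepsilon$. A vertical saddle connection would be closed. It cannot stay in the disk, so it would cross the torus exactly once. Since $\re\omega$ is exact on the disk, this crossing would start and end at the same point of the slit. But every closed vertical geodesic of $T_\sigma$ meets the slit at least twice. Hence $x(\sigma,w)$ is again planar.

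\smallskip

The group $\glplus$ acts simply transitively on $V_-$, so the sets $\pi_0(F_\sigma)$ form a covering space of $V_-$. The fibers of $\re\colon V_-\to V_\R\setminus\{0\}$ are half-planes, so this covering comes from a covering $\mathcal P$ of $V_\R\setminus\{0\}$.

Let $y$ be a planar surface whose character has real part $\xi\ne0$. Let $c(y)\in\mathcal P_\xi$ be the leaf of any earthquake of $y$ with character in $V_-$. The map $c$ is continuous. If $\xi$ is injective, then \eqref{eq:negative} and Lemma~\ref{lem:path} show that two planar surfaces of $F_\sigma$ with the same value of $c$ are joined by a path in $F_\sigma^\circ$.

Fix $j\in\Z$. For injective $\xi$, the surfaces $x(\sigma,w)$ with $\re\sigma=\xi$ and $|\arg w-j\pi|<\pi/2$ form a connected planar family. So $c$ takes a single value $c_j(\xi)$ on them. By Cases 1 and 2 and the openness of planarity, $c_j$ agrees near every $\xi\ne0$ with a local section of $\mathcal P$. Thus $c_j$ extends to a global section.

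The rotation $e^{i\pi}$ preserves planarity and earthquakes, so it commutes with $c$. On $\mathcal P$ it acts as parallel transport along a path from $\xi$ to $-\xi$, and therefore it preserves every global section. Using \eqref{eq:rot} we get
\[
c_{j+1}(-\xi)=e^{i\pi}c_j(\xi)=c_j(-\xi).
\]
The two sides of $x$ correspond to consecutive values of $j$, so they lie in the same component of $F_\rho^\circ$. \qed

\subsection{Proof in general}
Write $x=\delta(x')$ in a chart. Then $x'=x(\sigma,w_0)$ is a residueless slit torus, and the first assertion follows from Lemma~\ref{lem:chart}(2). Put $\xi=\re\sigma$. It suffices to join the two sides of $x'$ by a path of planar surfaces in $\Omega$ whose characters have real part $\xi$. Indeed, Lemma~\ref{lem:path} then moves the image of this path into $F_\rho^\circ$.

By the residueless case there is a loop in $F_\sigma$, based at $x(\sigma,w_0)$, that is planar away from its base point, leaves by turning the slit to one side, and returns from the other side. Planarity is open. So there is a neighborhood $U$ of $\sigma$ such that a loop of this kind exists at $x(\sigma_1,w_0)$ for every $\sigma_1\in U$ with injective real part, and all these loops lie in one compact set. Multiplication by a small $t>0$ brings them into $\Omega$.

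Since $\xi$ is injective, its $\slz$-orbit is dense in $V_\R$, and hence meets $\re(tU)$. Changing the marking of the torus, we obtain a loop of the same kind in $\Omega$, based at $x(\sigma_2,tw_0)$ with $\re\sigma_2=\xi$.

Join $(\sigma,w_0)$ to $(\sigma_2,tw_0)$ by a segment. Along it the slit is vertical, so all half-planes lie in the disk, and the disk is only scaled down. The segment therefore lies in $\Omega$. Turning the slit slightly to either side gives two planar paths in $\Omega$. Together with the loop they form the required path. \qed

\subsection{Transport of leaves}
For a real character $\xi$, let $K(\xi)\subset H$ be generated by the simple closed curves on which $\xi$ vanishes.

\begin{prop}\label{prop:transport}
Let $\mathcal E$ be an affine space of characters that have real part $\xi$ and vanish on $K(\xi)$. For every $\rho\in\mathcal E$, each component of $\Per^{-1}(\mathcal E)$ contains exactly one leaf of $\rho$. The same holds in $\cR(\mu)$ if $\mathcal E\subset V$, and with the roles of real and imaginary parts exchanged.
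\end{prop}

\begin{proof}
The characters in $\mathcal E$ have vertically generic residues. Their surfaces have no vertical cylinder and no closed vertical saddle connection. Call such a surface \emph{tame} if it has no minimal component, or equivalently if $C(x)\subset K(\xi)$. This is an open condition by \eqref{eq:semi}. It holds for planar surfaces and for surfaces without aligned zeros.

On a generic path, the points that are not tame are slit tori. By Proposition~\ref{prop:slit} there are finitely many of them, and each can be bypassed. So the tame part of every leaf is non-empty and connected. By Lemma~\ref{lem:path}, earthquakes send it into a single leaf of $\rho$.

We obtain a map $\Per^{-1}(\mathcal E)\to\pi_0(F_\rho)$ that is constant on leaves. It is locally constant at tame points, and hence everywhere, because $\Per$ is a submersion. It sends each leaf of $\rho$ to itself, and each point is connected to its image within $\Per^{-1}(\mathcal E)$. This proves the first claim. The proof in $\cR(\mu)$ is identical, and multiplication by $i$ exchanges real and imaginary parts.
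\end{proof}

\section{Conformal structure along the leaves}\label{sec:conformal}

\noindent Let $\tau\colon\cS(\mu)\to\HH$ be the modulus of the marked closed torus. This section is devoted to the following statement.

\begin{prop}\label{prop:moving}
Every component of $\cS_0(\mu)$ contains a leaf on which $\tau$ is not constant.
\end{prop}

\noindent We argue by contradiction. Suppose that $\tau$ is constant on all the leaves of some component, with $k\ge2$ as small as possible.

\subsection{A collision of zeros}
Start from a surface without vertical saddle connections such that $\re\omega$ is injective on the homology of the closed torus relative to the zeros. By an earthquake, make the saddle connections across the strips horizontal. All periods are now real, and the surface is a union of upper and lower half-planes glued along a connected graph and along infinite rays.

Move one zero horizontally until some edges of the graph shrink. These edges have equal lengths, so they are homologous. Say there are $r$ of them, with holonomy $w$, going from $z_1$ to $z_2$. They cut the surface into $r-1$ disks and a region of genus one. Let $2\pi d_j$ be the angle of that region at $z_j$. For each $j=1,2$,
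\begin{equation}\label{eq:angles}
1\le d_j\le a_j+1,\qquad\text{and $d_j=a_j+1$ if and only if $r=1$.}
\end{equation}

As $w\to0$, the region tends to a residueless surface $X_0$ of genus one with real periods. The points $z_1,z_2$ merge into a point $z$ of angle $2\pi d$, where $d=d_1+d_2-1$. Conversely, on any deformation of $X_0$ we can break up $z$ with a small $w$ in any direction and insert the disks again; see \cite[\S8]{EMZ}. This surgery preserves absolute periods, and its effect on $\tau$ tends to zero with $w$. Therefore $\tau$ is constant on the leaves in the component of $X_0$.

By minimality of $k$, the surface $X_0$ has at most one zero. It has a pole, since its periods are real, so it has exactly one zero. If $d=1$, this zero is different from $z$. We can then slide the short slit in $X_0$ until $z_2$ meets that zero. This is a collision along a single saddle connection, and it leaves $k-1\ge2$ zeros, again contradicting minimality. Hence $z$ is the only zero of $X_0$.

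\subsection{Bouquets and their weights}
The saddle connections of $X_0$ are horizontal loops at $z$. They have positive periods, they generate the homology of the torus, and any two have intersection number at most one. So there is a basis $\alpha,\beta$ such that their classes are $\alpha$, $\beta$ and possibly $\alpha+\beta$. Giving them the lengths $u$, $1$ and $1+u$ defines residueless surfaces $X_0(u)$.

There are $2d$ horizontal directions at $z$. The outgoing and incoming ends of the loops of class $\alpha$ occur in the cyclic order
\[
o_1,\dots,o_m,\ i_m,\dots,i_1 .
\]
Let $Q$ be the sector from $i_1$ to $o_1$, and let $Q'$ be the sector from $o_m$ to $i_m$. Their angles are $(2\kappa+1)\pi$ and $(2\kappa'+1)\pi$. Each contains an end of a loop of class $\beta$, so $\kappa,\kappa'\ge1$.

Break up $z$ in $X_0(u)$ with $w$ vertical, keeping all the zeros other than $z_2$ at one height. Then stretch vertically until $|w|=1$. The absolute periods are real, so the stretching stays in a leaf. We obtain surfaces $X(u)$ with
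\begin{equation}\label{eq:sametau}
\tau(X(u))=\tau(X_0(u)).
\end{equation}
The horizontal directions at $z_j$ in the region of genus one correspond to an interval $I_j$ of $2d_j$ consecutive directions at $z$. The intervals $I_1$ and $I_2$ are complementary arcs with the same two endpoints. Turning $w$ by $\pi$ shifts them by one step, so all $2d$ positions occur.

Let $u\to0$. The non-horizontal saddle connections of $X(u)$ have height one, and those in the disks do not depend on $u$. The remaining ones are simple closed curves that follow loops of $X_0(u)$. Thus the saddle connections that shrink are exactly the loops of class $\alpha$ with both ends in $I_1$ or both ends in $I_2$. They form two \emph{bouquets} $B_1$ and $B_2$, possibly empty, based at $z_1$ and $z_2$.

A non-empty bouquet leaves angles $(2p+1)\pi$ and $(2p'+1)\pi$ on its two outer sides. Define its \emph{weight} to be $1/p+1/p'$, and let $\nu\in[0,\infty]$ be the total weight of the bouquets. If $\tau$ is computed in a basis starting with $\alpha$, then
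\begin{equation}\label{eq:weight}
\lim_{u\to0}\frac{2\pi\im\tau}{\log(1/u)}=\nu .
\end{equation}
Indeed, if $p=0$, the bouquet bounds a cylinder of modulus $1/u$. If $p\ge1$, consider the points on that side whose distance to the bouquet lies between $u$ and a small constant. They form an annulus of class $\alpha$, asymptotic to a cone of angle $2\pi p$, with modulus $\frac1{2\pi p}\log\frac1u+O(1)$. The remaining pieces of the torus converge conformally. The torus thus degenerates to a cycle of rational curves, and $\im\tau$ is the sum of these moduli up to a bounded error. If there is no bouquet, $\tau$ stays bounded.

The same formula holds for $X_0(u)$. By \eqref{eq:sametau} we conclude that, in every position,
\begin{equation}\label{eq:nu}
\nu=1/\kappa+1/\kappa'.
\end{equation}

\subsection{End of the proof}
If both bouquets are empty, then $\nu=0$. If both are non-empty, then one interval contains $Q$ and the other contains $Q'$, so $\nu>1/\kappa+1/\kappa'$. Hence exactly one bouquet is non-empty in each position.

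Suppose that, in one step, $B_1$ disappears and $B_2$ appears. The direction lost by $I_1$ is an end of a loop of the old $B_1$. The adjacent direction gained by $I_2$ is an end of a loop of the new $B_2$. If the two loops coincide, their ends are adjacent, which contradicts $\kappa,\kappa'\ge1$. If they differ, their ends are interlaced, which is impossible for homologous loops. So, up to exchanging $z_1$ and $z_2$, the bouquet $B_2$ is empty in all positions. In particular $I_2$ can never cover $Q$, and thus $d_2\le\kappa$.

First place $I_2$ inside $Q$. All $m$ loops are then based at $z_1$. The angle on the side of $Q'$ and the angles between the loops are unchanged. The total angle at $z_1$ is $2\pi(a_1+1)$, so the remaining side has $p=\kappa+a_1+1-d$. By \eqref{eq:nu} we get $d=a_1+1$. If $d_2=1$, this gives $d_1=a_1+1$, hence $r=1$ and $d_2=a_2+1\ge2$ by \eqref{eq:angles}, which is absurd. So $d_2\ge2$.

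Now place $I_2$ so that it starts inside $Q$ and ends one step after $o_1$. Then $o_1\notin I_1$, and $B_1$ consists of the loops $2,\dots,m$. In particular $m\ge2$. Since $d=a_1+1$, the outer angles of this bouquet are those it has in $X_0$. One is the angle of $Q'$, and the other is strictly larger than the angle of $Q$. This contradicts \eqref{eq:nu} and proves Proposition~\ref{prop:moving}. \qed

\section{Residueless leaves}\label{sec:residueless}

\noindent We now prove Theorem~\ref{thm:main} for $\lambda=0$, in the framed form required by the charts.

\begin{thm}\label{thm:framed}
Let $Y$ be a component of $\cR(\mu)$. Then $Y$ contains exactly one leaf of every non-zero $\rho\in V$. Moreover, $Y^\circ$ is connected, and the stabilizer of $Y$ in $G$ projects onto a subgroup of finite index in $\slz$.
\end{thm}

\noindent We use two classical results.
\begin{itemize}
\item \cite[Corollaire 5.1]{Ver} A morphism to an irreducible complex algebraic variety is a locally trivial topological fibration over a non-empty Zariski open set.
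\item \cite{Sch} Consider an elliptic curve and a non-exact differential of the second kind on it, both defined over $\overline\Q$. Then the period of the differential on any non-zero homology class is non-zero.
\end{itemize}

\subsection{An algebraic model}\label{ssec:model}
The group $D$ preserves residueless characters. Fix $m\ge1$ and let $Y_m$ be the image of $Y$ in $\cR(\mu)/mD$. Let $\Gamma$ be the stabilizer of $Y_m$ in the congruence subgroup $\Gamma(3)\subset\slz$. Then $Z=Y_m/\Gamma$ is a component of a finite cover of the residueless stratum. It is a smooth irreducible variety of dimension $k+1$.

By Proposition~\ref{prop:moving}, $Z$ dominates the modular curve, so $\Gamma$ has finite index in $\slz$. This proves the last assertion of Theorem~\ref{thm:framed}. The map $(\tau,\Per)$ induces
\[
\Phi\colon Z\longrightarrow B=(\HH\times V)/\Gamma .
\]
Here $B$ is the de Rham bundle over a modular curve, and $\Phi$ takes a differential to its cohomology class. So $\Phi$ is a morphism of varieties defined over $\overline\Q$. It is dominant, by Proposition~\ref{prop:moving} and because $\Per$ is a submersion.

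Call a leaf \emph{moving} if $\tau$ is not constant on it. Let $q(\rho)$ be the number of leaves of $\rho$ in $Y_m$, and let $q_*(\rho)$ be the number of moving ones. Both are invariant under $\Gamma$ and under $\C^*$. A local section of $\Per$ continues any leaf of $\rho$ to a leaf of each nearby character.

\begin{lem}\label{lem:usc}
Let $\rho\ne0$. Then $1\le q_*(\rho)<\infty$. For $\rho'$ close to $\rho$, every moving leaf of $\rho'$ is the continuation of a moving leaf of $\rho$. In particular $q_*(\rho')\le q_*(\rho)$.
\end{lem}

\begin{proof}
Take the largest Zariski open subset of $B$ over which $\Phi$ is a submersion and a locally trivial fibration. Let $\Sigma\subset\HH\times V$ be the preimage of its complement. The characters $\sigma$ with $\HH\times\{\sigma\}\subset\Sigma$ form a proper analytic cone in $V$. The lines in this cone form a finite $\Gamma$-invariant subset of $\mathbb P(V)$, so there are none. Hence
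\[
U_\rho=\{\,\tau\in\HH\mid(\tau,\rho)\notin\Sigma\,\}
\]
is the complement of a closed discrete set.

The components of the fibers of $(\tau,\Per)$ form a finite covering of $(\HH\times V)\setminus\Sigma$. The part of a moving leaf above $U_\rho$ is the complement of a proper analytic subset, so it is connected. The other leaves have no point above $U_\rho$. Thus the moving leaves of $\rho$ correspond to the orbits of the monodromy of $\pi_1(U_\rho)$. This finite monodromy group is generated by finitely many loops, and they remain in $U_{\rho'}$ for $\rho'$ close to $\rho$.
\end{proof}

\begin{lem}\label{lem:schneider}
The non-zero characters with $q(\rho)\neq q_*(\rho)$ are injective and lie on countably many complex lines.
\end{lem}

\begin{proof}
The leaves that are not moving make up the locus of $Z$ where the fiber of $\Phi$ has local dimension $k-1$. It is a proper Zariski closed subset defined over $\overline\Q$. It has dimension at most $k$, so its image in $B$ has dimension at most one. This image is invariant under scaling. Away from the zero section it is therefore a finite union of lines in fibers of $B$, each defined over $\overline\Q$. The corresponding characters are injective by Schneider's theorem.
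\end{proof}

\subsection{Proof of Theorem~\ref{thm:framed}}
The function $q$ is constant on $V_-$, by the action of $\glplus$. Call its value $q_0$. After a rotation, any injective character has an injective real part $\xi$. Proposition~\ref{prop:transport} applies to $\mathcal E=\xi+iV_\R$, and the resulting bijections between leaves commute with $D$. Hence $q=q_0$ on all injective characters.

By Lemma~\ref{lem:schneider}, $q_*=q_0$ on a dense set. Lemma~\ref{lem:usc} then gives $q_*\ge q_0$ on $V\setminus\{0\}$. So $q_*=q=q_0$ on injective characters.

Let $\rho\ne0$ be non-injective. It is a multiple of a real character, and the orbits of $\Gamma$ on $\mathbb P(V_\R)$ are dense. So the orbit of $\rho$ under $\C^*\times\Gamma$ accumulates at an injective character. Lemma~\ref{lem:usc} gives $q_*(\rho)\le q_0$, and Lemma~\ref{lem:schneider} gives $q(\rho)=q_*(\rho)$.

Therefore $q=q_*=q_0$ on all of $V\setminus\{0\}$. By Lemma~\ref{lem:usc}, the leaves of non-zero characters in $Y_m$ form a covering space of degree $q_0$ of $V\setminus\{0\}$. It is connected, since $Y_m\setminus\Per^{-1}(0)$ is. As $V\setminus\{0\}=\C^2\setminus\{0\}$ is simply connected, $q_0=1$.

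We now return from $Y_m$ to $Y$. Let $D_Y\subset D$ be the stabilizer of $Y$, and let $D_L$ be the stabilizer of a leaf $L\subset Y$ of $\rho$. We have shown that $D_Y\cap mD$ is transitive on the leaves of $\rho$ in $Y$. So $D_L+(D_Y\cap mD)=D_Y$ for all $m$. Since $D$ is a finitely generated abelian group, a proper subgroup of $D_Y$ lies in a proper subgroup of finite index, and the latter contains some $D_Y\cap mD$. Hence $D_L=D_Y$, and $L$ is the only leaf.

It remains to show that $Y^\circ$ is connected. Let $\xi\in V_\R$ be injective. The leaf $F_\xi\cap Y$ is planar by \eqref{eq:negative}, and every planar surface of $Y$ with real part $\xi$ is an earthquake of one of its points. So these surfaces lie in one component $O(\xi)$ of $Y^\circ$. Every component arises in this way, since it is open. For an arbitrary $\xi\ne0$, a surface of $F_\xi\cap Y$ without aligned zeros is planar. Hence $O$ is constant on the injective characters near $\xi$. As $V_\R\setminus\{0\}$ is connected, so is $Y^\circ$. \qed

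\section{Leaves with residues}\label{sec:residues}

\noindent In this section we complete the proof of Theorem~\ref{thm:main}. Let $Y$ be a component of $\cS_\lambda(\mu)$.

\begin{lem}\label{lem:planar}
If $\lambda$ is vertically generic, then $Y^\circ$ is connected.
\end{lem}

\begin{proof}
Let $\delta\colon\Omega\to Y$ be a chart. By Theorem~\ref{thm:framed}, two points of $\Omega^\circ$ are joined by a planar path in $Y'$. Scale this path into $\Omega$ and join its ends radially to the two points. This shows that $\Omega^\circ$ is connected. So every point of $Y$ has a neighborhood whose planar part is connected. Since $Y^\circ$ is dense, the lemma follows.
\end{proof}

\subsection{No non-separating curve of period zero}\label{ssec:rankzero}
Assume first that $\rho=\xi+i\eta$ vanishes on no non-separating simple closed curve. After a rotation we have $\ker\xi=\ker\eta=\ker\rho$. Then $\lambda$ is vertically generic and $K(\eta)\subset\ker\lambda$. Let $\mathcal E$ be the space of characters with residues $\lambda$ and imaginary part $\eta$. By Proposition~\ref{prop:transport}, each component of $\Per^{-1}(\mathcal E)$ contains exactly one leaf of $\rho$.

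An earthquake takes any point of $Y^\circ$ into $\Per^{-1}(\mathcal E)$, so $Y$ contains a leaf of $\rho$. Given two such leaves, choose in each a surface without aligned zeros. These surfaces are planar, so they are joined by a path in $Y^\circ$. Lemma~\ref{lem:path} moves the path into $\Per^{-1}(\mathcal E)$ without moving its endpoints. The two leaves thus coincide.

\subsection{A non-separating curve of period zero}\label{ssec:rankone}
Assume now that $\rho$ is not exceptional and vanishes on a non-separating simple closed curve $\gamma$. After a rotation, $\xi=\re\rho$ has the same kernel as $\rho$. Every non-separating simple closed curve in this kernel equals $\pm\gamma$ modulo $\ker\lambda$.

\subsubsection{Reduction to real residues}
Let $\eta\in V_\R$ be non-zero with $\eta(\gamma)=0$. Both $\rho$ and $\xi+i\eta$ vanish on $K(\xi)$, so earthquakes match their leaves by Proposition~\ref{prop:transport}. Earthquakes also match the components of $\cS_\lambda(\mu)$ with those of $\cS_{\re\lambda}(\mu)$, by Lemma~\ref{lem:planar} and Lemma~\ref{lem:path} with $K=\ker\lambda$. So we may assume that $\lambda$ is real and that $\rho=\xi+i\eta$.

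The real characters with residues $\lambda$ form an affine plane directed by $V_\R$. The group $G$ acts on this plane, and $D$ acts by translations. For an oriented line $\ell$ in the plane, set
\[
Y_\ell=\{\,x\in Y\mid \re\Per(x)\in\ell\ \text{ and $\im\Per(x)$ is a positive direction vector of $\ell$}\,\}.
\]
The matrices $\left(\begin{smallmatrix}1&s\\0&t\end{smallmatrix}\right)$ with $t>0$ act on $Y_\ell$, and they act simply transitively on the characters involved. So the components of $Y_\ell$ correspond to the leaves in $Y$ of any one of these characters. If $\ell$ has irrational direction, then $Y_\ell$ is non-empty and connected by \S\ref{ssec:rankzero}. We must prove the same for
\[
\ell_0=\xi+\R\eta,
\]
which is the line of characters vanishing on $\gamma$.

Let $\delta\colon\Omega\to Y$ be a chart whose center lies on a line $\ell$ with direction vector $v$. Then $\delta^{-1}(Y_\ell)$ consists of the points of $\Omega$ with character $cv$, where $\im c>0$. This set is non-empty and connected, by Theorem~\ref{thm:framed} and the scaling argument of Lemma~\ref{lem:planar}. It therefore determines a component $W_\delta(\ell)$ of $Y_\ell$. The next two lemmas finish the proof of Theorem~\ref{thm:main}.

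\subsubsection{Components and charts}

\begin{lem}
The set $Y_{\ell_0}$ is non-empty. If it is disconnected, then each of its components is $W_\delta(\ell_0)$ for some chart $\delta$ centered on $\ell_0$.
\end{lem}

\begin{proof}
Choose an injective $\eta_1\in V_\R$. By \S\ref{ssec:rankzero}, the character $\xi+i\eta_1$ has a unique leaf $L_1$ in $Y$. Call a surface of $L_1$ \emph{pinchable} if it contains a non-separating simple closed curve made of vertical saddle connections. Such a curve equals $\pm\gamma$ modulo $\ker\lambda$. By Lemma~\ref{lem:chart}(3), every chart around a pinchable surface is centered on $\ell_0$.

By \S\ref{ssec:generic}, a surface of $L_1$ without aligned zeros is either planar or pinchable. In the first case it has an earthquake in $F_\rho$. In the second case there is a chart centered on $\ell_0$. Either way $Y_{\ell_0}$ is non-empty.

Let $L$ and $L'$ be distinct leaves of $\rho$ in $Y$. Choose in each a surface without aligned zeros. These surfaces are planar. Move them into $L_1$ by earthquakes and join them there by a generic path. The non-planar points of the path form a closed set. Each is either pinchable or a slit torus, and slit tori are isolated in this set and can be bypassed by Proposition~\ref{prop:slit}.

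If there were no pinchable point, Lemma~\ref{lem:path} would give $L=L'$. So there is a first pinchable point. Let $\delta$ be a chart around it. Shortly before it, the path has a planar point $y$ in the image of $\delta$, and the part of the path up to $y$ can be made planar. Hence the earthquakes of $y$ with character $\rho$ lie in $L$. One of them lies in the image of $\delta$, so $L\subset W_\delta(\ell_0)$.
\end{proof}

\begin{lem}
If two charts $\delta,\delta'$ with values in $Y$ are centered on $\ell_0$, then $W_\delta(\ell_0)=W_{\delta'}(\ell_0)$.
\end{lem}

\begin{proof}
The idea is to move $\ell_0$ close to an irrational direction, where connectedness is known.

By Theorem~\ref{thm:framed} and Lemma~\ref{lem:chart}(4), there is a subgroup $\Gamma\subset\slz$ of finite index each of whose elements has lifts $g,g'\in G$ preserving $Y$, fixing $\rho_\delta$ and $\rho_{\delta'}$ respectively, and satisfying
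\[
gW_\delta(\ell)=W_\delta(g\ell),\qquad g'W_{\delta'}(\ell)=W_{\delta'}(g'\ell).
\]
Fix an irrational direction $\theta$ in the closure of the $\Gamma$-orbit of the direction of $\ell_0$. Fix also a finite symmetric generating set of the stabilizer $D_Y$ of $Y$ in $D$. For some Euclidean metric on the plane, let $M$ be the sum of $|\rho_\delta-\rho_{\delta'}|$ and of the largest translation length of a generator. Call a line \emph{near} if its distance from $\rho_\delta$ is at most $M$.

Since $\Per$ is a submersion, the components of all the sets $Y_\ell$ form a space that maps to the space of oriented lines by a local homeomorphism. Above the compact set of near lines of direction $\theta$, the fibers are single points. Two local sections that agree at a point agree in a neighborhood of it. By compactness there is thus a section $W$, defined on all near lines with direction close enough to $\theta$, such that:
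\begin{enumerate}
\item[(a)] $sW(\ell)=W(s\ell)$ for every generator $s$, whenever $\ell$ and $s\ell$ are near;
\item[(b)] $W(\ell)=W_\delta(\ell)$ if $\rho_\delta\in\ell$, and $W(\ell)=W_{\delta'}(\ell)$ if $\rho_{\delta'}\in\ell$.
\end{enumerate}

Choose an element of $\Gamma$, with lifts $g$ and $g'$, such that the direction of $\ell=g\ell_0$ is that close to $\theta$. Write $g=hg'$ with $h\in D_Y$. The line $\ell$ contains $\rho_\delta$, and the parallel line $h^{-1}\ell=g'\ell_0$ contains $\rho_{\delta'}$.

Write $h^{-1}$ as a product of generators. They commute, so we may apply them to $\ell$ in any order. At each step choose a remaining one that moves the line towards $h^{-1}\ell$, or any remaining one if the line already equals $h^{-1}\ell$. All the intermediate lines are then near, and (a) gives $W(\ell)=hW(h^{-1}\ell)$. Using (b) we obtain
\[
gW_\delta(\ell_0)=W(\ell)=hW(g'\ell_0)=hg'W_{\delta'}(\ell_0)=gW_{\delta'}(\ell_0). \qedhere
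\]
\end{proof}

\section{Number and topology of the leaves}\label{sec:topology}

\subsection{Proof of Corollary~\ref{cor:count}}\label{ssec:count}
Put the pole at the origin of the elliptic curve $E$. By Abel's theorem, distinct non-zero points $z_1,\dots,z_k$ are the zeros of a differential of type $\mu$ if and only if $\sum a_iz_i=0$. Equivalently, $t=\sum(a_i/d)z_i$ is a $d$-torsion point. The marking identifies such points with $(\Z/d)^2$.

The vector $(a_i/d)$ is primitive. So, for a given $t$, the solutions form a translate of a connected subtorus of $E^k$. It is not contained in any locus $z_i=0$ or $z_i=z_j$, because $k\ge2$ and all the $a_i$ are positive. Hence the components of $\cS(\mu)$ are indexed by $t\in(\Z/d)^2$. By Theorem~\ref{thm:main}, so are the leaves of $\rho$.

Permuting zeros of equal order does not change $t$. The leaves of $\mathfrak L(\rho,\mu)$ thus correspond to the orbits on $(\Z/d)^2$ of the stabilizer of $\rho$ in $\slz$. This stabilizer is trivial if $\rho$ is injective. Otherwise it is generated, in a suitable basis, by $(t_1,t_2)\mapsto(t_1+t_2,t_2)$. It then has $\gcd(j,d)$ orbits on the set $t_2=j$. \qed

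\subsection{Proof of Theorem~\ref{thm:lochness}}
We use the notation of \S\ref{ssec:model} with $m=1$ and without framings. Since $k=2$, the map $\Phi$ has a finite degree $e$. We have $e\ge2$. Otherwise, for generic $\tau$, the differentials on the curve $E_\tau$ would contain a surface birational to $\C^2$. Every rational map from such a surface to $E_\tau$ is constant, so the divisor of the differential would be constant on it. This is absurd, because the divisor determines the differential up to scale.

For $\sigma\ne0$, the unique leaf of $\sigma$ in $Y_1$ is a connected covering of degree $e$ above $U_\sigma$. Filling in its punctures gives a branched covering $\widehat F_\sigma\to\HH$ of degree $e$.

If $\rho$ is injective, its leaf in $Y_1$ maps isomorphically to the leaf in $\mathcal H_1(\mu)$. We set $\widehat L=\widehat F_\rho$ and $\mathbb D=\HH$. If $\rho$ is not injective, we must divide by its stabilizer, which is generated by a parabolic element, and the base becomes a punctured disk. The flat section $\rho$ of $B$ is meromorphic at the puncture, by regularity of the Gauss--Manin connection. It therefore meets the image of $\Sigma$ only finitely often near the puncture, and we can fill in the puncture as well. In both cases the leaf is the complement of a closed discrete set in a connected branched covering $\widehat L\to\mathbb D$ of degree $e$ of a disk.

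Fix an injective $\xi\in V_\R$. There is a closed disk $O\subset\HH$ above which $\widehat F_\xi$ is connected. As in Lemma~\ref{lem:usc}, the same holds for all characters close to $\xi$. The limit set of $\Gamma$ is $\mathbb P(V_\R)$, so there are $g_j\in\Gamma$ such that the classes $[g_j\rho]\in\mathbb P(V)$ are distinct and converge to $[\xi]$. For large $j$, the surface $\widehat F_\rho$ is then connected above $g_j^{-1}O$. The images of these disks leave every compact subset of $\mathbb D$. In the parabolic case this holds because the $g_j$ lie in distinct cosets of the stabilizer, and the $\Gamma$-translates of $O$ avoid a fixed horodisk at the cusp.

Exhaust $\mathbb D$ by closed disks. The complement of each contains the image of some $g_j^{-1}O$, so its preimage in $\widehat L$ is connected. Thus $\widehat L$ has one end.

Since $e\ge2$, each of the disks $g_j^{-1}O$ contains a branch point, so there are infinitely many branch points. By the Riemann--Hurwitz formula, the preimages of the exhausting disks have Euler characteristic tending to $-\infty$. They have at most $e$ boundary components, so their genus tends to infinity. Hence $\widehat L$ is the Loch Ness monster. \qed

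\end{document}
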